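\documentclass[a4paper]{article}

\usepackage{amsfonts,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vol}{\operatorname{vol}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Faces of the integer hull of the region $x_1\cdots x_d\ge N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $P_N$ be the convex hull of the positive integer points $x\in\Z^d$ with $x_1\cdots x_d\ge N$. For all $d\ge2$ and $0\le k\le d-1$, the number of $k$-dimensional faces of $P_N$ is shown to be asymptotic to a positive constant times $N^{(d-1)/(d+1)}(\log N)^{d-1}$. A formula of the same shape holds for the volume missed by $P_N$ away from the coordinate hyperplanes. In the plane, where Balog and B\'ar\'any recently found the orders of magnitude, both constants are evaluated: the number of vertices is $(0.2308\ldots+o(1))N^{1/3}\log N$. The proof combines a covering by caps with Ratner's classification of invariant measures.
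\end{abstract}

\section{Notation}

Fix an integer $d\ge2$. The constants implied by $\ll$, $\gg$ and $O(\cdot)$ depend only on $d$ and on the parameters shown in a subscript. We write $f\approx g$ when $f\ll g\ll f$, and $f\sim g$ when $f/g\to1$.

Put $E=\{t\in\R^d: t_1+\dots+t_d=0\}$. For $v\in\R^d$, let $v'$ be the orthogonal projection of $v$ to $E$ and let $\bar v$ be the mean of its coordinates. The $(d-1)$-dimensional measure of $B\subset E$ is $|B|$, and $\kappa$ is the measure of the unit ball of $E$. The space $E\times\R$ is regarded as a second copy of $\R^d$, with points written as $(w,z)$.

A \emph{grid} is a translate $\Lambda$ of a lattice $\Lambda^0$ of determinant one. Grids in $E\times\R$ form a homogeneous space $X$ of the group $G=SL_d(\R)\ltimes\R^d$, and lattices of determinant one form a homogeneous space $X_0$ of $SL_d(\R)$. Their invariant probability measures are $\mu$ and $\mu_0$. A \emph{random grid} has distribution $\mu$; it is a uniformly distributed translate of a $\mu_0$-distributed lattice.

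Given a closed convex set $K$ and a grid $\Lambda$, put $K_\Lambda=\conv(K\cap\Lambda)$. A \emph{cap} of $K$ is a nonempty bounded intersection of $K$ with a closed half-space. It is \emph{full} if it contains $d+1$ affinely independent points of $\Lambda$. A closed half-space $D$ \emph{exposes} the \emph{face} $F$ of $K_\Lambda$ if $\emptyset\ne F=K_\Lambda\cap D\subset\partial D$. The number of $k$-dimensional faces is $f_k$. The \emph{centre} of a bounded face is the average of its vertices. Its \emph{size} is the infimum of the volumes of the full caps $K\cap D'$ such that $D'$ contains a half-space exposing the face.

\section{History and results}

For a real number $N\ge2$ let
$$H_N=\{x\in(0,\infty)^d: x_1\cdots x_d\ge N\},\qquad P_N=\conv(H_N\cap\Z^d).$$
The set $H_N\cap\Z^d$ has finitely many minimal elements in the coordinatewise order, so $P_N$ is a polyhedron whose recession cone is the nonnegative orthant. We ask how many faces it has.

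The corresponding question for a ball of radius $r$ is classical. Balog and B\'ar\'any \cite{BB91} proved that the integer hull of a disc has $\approx r^{2/3}$ vertices. B\'ar\'any and Larman \cite{BL98} showed that in dimension $d$ every face number is $\approx r^{d(d-1)/(d+1)}$. For the disc, Balog and Deshouillers \cite{BD99} obtained the asymptotic constant $3.453\ldots$ after averaging over the radius.

The hyperbola, which is the case $d=2$ of our question, was taken up by Alc\'antara, Blanco, Criado and Santos \cite{ABCS}. It is connected with factoring, since every factorization of an integer $N$ gives a vertex of $P_N$. They proved that $N^{1/3}\ll f_0(P_N)\ll N^{1/3}\log N$ and asked for the true order. Balog and B\'ar\'any \cite{BB26} then showed that, for $d=2$,
\begin{equation}\label{BB}
f_0(P_N)\approx N^{1/3}\log N,\qquad
\vol\big((H_N\setminus P_N)\cap[1,N^{2/3}]^2\big)\approx N^{1/3}\log N.
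\end{equation}
We know of no asymptotic formula for these quantities, and of no determination of their order for $d\ge3$. In this paper we prove asymptotic formulae in every dimension.

The constants come from the paraboloid
$$\Pi=\{(w,z)\in E\times\R: z\ge\|w\|^2/2\}.$$
Let $\Lambda$ be a random grid. Define $\alpha_{d,k}$ as $1/\kappa$ times the expected number of $k$-faces of $\Pi_\Lambda$ whose centre satisfies $\|w\|<1$. Define $\beta_d$ as the expectation of $\psi(\Lambda)=\inf\{z:(0,z)\in\Pi_\Lambda\}$. Finally, put
$$\gamma_d=\frac{d^{1/(d+1)}}{(d-1)!\,(d+1)^{d-1}}.$$

\begin{theorem}\label{main}
For $d\ge2$ and $k=0,\dots,d-1$, we have $0<\alpha_{d,k}<\infty$ and
$$f_k(P_N)\sim\alpha_{d,k}\,\gamma_d\,N^{\frac{d-1}{d+1}}(\log N)^{d-1},\quad\text{as }N\to\infty.$$
\end{theorem}

Although $H_N$ is a dilate of $H_1$, any fixed compact piece of $\partial H_1$ accounts for only a vanishing proportion of the faces. We therefore need a count which is uniform far out along $\partial H_N$, and we need to find where this count stops being valid. For $t\in E$ put
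$$p(t)=N^{1/d}(e^{t_1},\dots,e^{t_d})\in\partial H_N,\qquad q(t)=\min_ip_i(t),\qquad
\delta=\big(\sqrt d/N\big)^{\frac1{d+1}},$$
and let $q_B=\inf_{t\in B}q(t)$ for $B\subset E$. Every $x\in H_N$ has a unique representation $x=\lambda p(s)$ with $\lambda\ge1$ and $s=s(x)\in E$. For a bounded face $F$ of $P_N$, let $s(F)$ be the value of $s$ at its centre.

\begin{theorem}\label{local}
Let $N\to\infty$ along any sequence, and let $Q=Q_N\subset E$ be unit cubes with $\delta q_Q\to\infty$. Then the number of bounded $k$-faces $F$ of $P_N$ with $s(F)\in Q$ is $(\alpha_{d,k}+o(1))\,\delta^{1-d}$.
\end{theorem}

The threshold is the right one: by Lemma~\ref{faces} below, the number of faces per unit cube drops by a power of $\delta q$ once $\delta q<1$. As a result, the vectors $(\log x_i/\log N)_{i\le d}$, with $x$ running over the vertices of $P_N$, become uniformly distributed in the simplex $\{y:\sum y_i=1,\ y_i\ge1/(d+1)\}$. The missed volume behaves in the same way on this range.

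\begin{theorem}\label{volume}
For $d\ge2$, we have $0<\beta_d<\infty$ and, as $N\to\infty$,
$$\vol\big\{x\in H_N\setminus P_N:\ \min_ix_i\ge N^{\frac1{d+1}}\big\}\sim\beta_d\,\gamma_d\,N^{\frac{d-1}{d+1}}(\log N)^{d-1}.$$
\end{theorem}

In the plane the constants can be computed, which sharpens both parts of (\ref{BB}).

\begin{theorem}\label{plane}
For $d=2$,
\begin{align*}
\lim_{N\to\infty}\frac{f_0(P_N)}{N^{1/3}\log N}
&=\frac{12\cdot2^{1/3}}{5\pi^2}\int_0^1\!\!\int_1^2\frac{dv\,du}{(v^2-u^2)^{2/3}}=0.2308\ldots,\\
\lim_{N\to\infty}\frac{\vol\big((H_N\setminus P_N)\cap[1,N^{2/3}]^2\big)}{N^{1/3}\log N}
&=\frac{2^{4/3}}{5\pi^2}\int_0^1\!\!\int_1^\infty\frac{(3v^2-2)\,dv\,du}{(v^2-u^2)^{5/3}}=0.48\ldots.
\end{align*}
\end{theorem}

Several ideas in the proof are borrowed. Counting flat caps through their integer normal vectors comes from B\'ar\'any and Larman \cite{BL98}, and the covering in Section~\ref{upper} is a lattice variant of their economic cap covering \cite{BL88}. Integer hulls of randomly placed lattices were studied by B\'ar\'any and Matou\v sek \cite{BM05}, and the paraboloid is the local model for random polytopes in Calka, Schreiber and Yukich \cite{CSY13}. Our use of Ratner's theorem on the space of grids follows Elkies and McMullen \cite{EM04}; see also Marklof and Str\"ombergsson \cite{MS10}. Because of this last step, we obtain no rate of convergence.

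\section{Tools}

We quote four theorems and then prove three elementary lemmas. The first theorem is due to Andrews \cite{An63} for $k=0$ and to B\'ar\'any and Larman \cite{BL98} in general.

\begin{theorem}\label{ABL}
A $d$-dimensional polytope $M$ with vertices in $\Z^d$ satisfies $f_k(M)\ll(\vol M)^{(d-1)/(d+1)}$ for every $k$.
\end{theorem}

The \emph{width} of a set $C$ in direction $m$ is $\sup_{x,y\in C}\langle m,x-y\rangle$. The next statement is Khinchine's flatness theorem, see \cite{KL88}.

\begin{theorem}\label{flat}
A convex body with no point of $\Z^d$ in its interior has width $O(1)$ in some direction $m\in\Z^d\setminus\{0\}$.
\end{theorem}

The conclusion also holds for a convex body $C$ whose integer points lie in a hyperplane. Indeed, by John's theorem $C$ contains an ellipsoid $J$ and lies in a translate of $dJ$. On one side of the hyperplane, $J$ contains a translate of $\frac12J$, and Theorem~\ref{flat} applies to this translate.

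For $a\in E$ and $T\ge1$ define elements of $G$ by
$$u_a(w,z)=\big(w-a,\ z-\langle a,w\rangle+\tfrac12\|a\|^2\big),\qquad
h_T(w,z)=\big(T^{\frac1d}w,\ T^{\frac1d-1}z\big).$$
The maps $u_a$ form a connected unipotent group $U$ that preserves $\Pi$. Their linear parts $u_a^0$ satisfy $h_T^{-1}u^0_ah_T=u^0_{Ta}$ and form the expanding horospherical subgroup of $h_T^{-1}$. By Moore's theorem this subgroup acts ergodically on $(X_0,\mu_0)$. We need the equidistribution of expanding horospheres, see Kleinbock and Margulis \cite{KM96}, and a case of Ratner's theorem \cite{Ra91}.

\begin{theorem}\label{horo}
If $f$ is a continuous function on $X_0$ with compact support, then
$$\frac1\kappa\int_{\|a\|<1}f(h_T^{-1}u_a^0L)\,da\to\int f\,d\mu_0,\quad\text{as }T\to\infty,$$
uniformly for $L$ in any compact subset of $X_0$.
\end{theorem}

\begin{theorem}\label{ratner}
For every ergodic $U$-invariant probability measure on $X$ there is a closed connected group $S$, with $U\subset S\subset G$, which preserves the measure and has an orbit of full measure.
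\end{theorem}

Our first lemma improves Theorem~\ref{ABL} for thin polytopes.

\begin{lemma}\label{thin}
Let $M$ be a $d$-dimensional polytope with vertices in $\Z^d$ whose width in a coordinate direction is at most the integer $W$. Then $M$ has $O_W\big((\vol M)^{(d-2)/d}\big)$ faces.
\end{lemma}

\begin{proof}
Let $[a,b]$ be the range of this coordinate on $M$, and let $M_h$ be the section at level $h$. The relative interior of any face $F$ meets some $M_h$ with $h\in\frac12\Z$. Then $F\cap M_h$ is $M_h$ or one of its faces, and it determines $F$. So it suffices to bound the number of faces of these $O_W(1)$ sections.

For $a<h<b$ the section has dimension $d-1$, and its $(d-1)$-volume is at most $2d\vol M$. Its vertices lie on edges of $M$, so they become integral after multiplication by $2\cdot W!$. Theorem~\ref{ABL} in dimension $d-1$ gives the required bound; for $d=2$ it is trivial. Finally, $M_{a+1/2}=\frac12(M_a+M_{a+1})$, so $M_a$ has no more faces than $M_{a+1/2}$. The same argument applies to $M_b$.
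\end{proof}

In the coordinates $x=\lambda p(s)$ the volume element is
\begin{equation}\label{element}
dx=\frac N{\sqrt d}\,d(\lambda^d)\,ds=\delta^{-d-1}\,d(\lambda^d)\,ds.
\end{equation}
The caps of $H_N$ are the sets
$$C(t,r)=\{x\in H_N:\ell_t(x)\le d+r^2\},\qquad\text{where }\ \ell_t(x)=\sum_i\frac{x_i}{p_i(t)}.$$
For $m\in\Z^d$ put $v(m,t)=(m_1p_1(t),\dots,m_dp_d(t))$.

\begin{lemma}\label{caps}
Let $t\in E$ and $0<r\le R$. With constants depending only on $d$ and $R$, the following hold.
\begin{itemize}
\item[(i)] If $x=\lambda p(s)\in C(t,r)$, then $\|s-t\|\ll r$, $\lambda-1\ll r^2$ and $|x_i-p_i(t)|\ll rp_i(t)$.
\item[(ii)] There is a constant $c\ge2$ such that $C(t,r)\subset C(s,cr)$ whenever $\|s-t\|\le r$.
\item[(iii)] $\vol C(t,r)\approx(r/\delta)^{d+1}$.
\item[(iv)] The width of $C(t,r)$ in direction $m$ is $\gg r\|v'\|+r^2|\bar v|$, where $v=v(m,t)$.
\end{itemize}
\end{lemma}

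\begin{proof}
For $\tau\in E$ we have
$$\sum_ie^{\tau_i}-d=\sum_i(e^{\tau_i}-1-\tau_i)\ge\tfrac12(\max_i\tau_i)^2\gg\|\tau\|^2,$$
and the left side is $\ll\|\tau\|^2$ on bounded sets. Since $\ell_t(\lambda p(s))=\lambda\sum e^{s_i-t_i}$, it follows that
$$\ell_t(x)-d\gg\lambda-1+\|s-t\|^2$$
on $H_N$, and the reverse inequality holds where the right side is bounded. This proves (i) and (ii), and together with (\ref{element}) it proves (iii).

For (iv) write $x_i=p_i(t)(1+\xi_i)$. Suppose that $\|\xi'\|\le\varepsilon r$ and $\varepsilon r^2\le\sum\xi_i\le2\varepsilon r^2$, where $\varepsilon=\varepsilon(d,R)$ is small. Then $\sum\log(1+\xi_i)\ge\sum\xi_i-\|\xi\|^2\ge0$ and $\ell_t(x)\le d+r^2$, so $x\in C(t,r)$. It remains to note that $\langle m,x-p(t)\rangle=\langle v',\xi'\rangle+\bar v\sum\xi_i$.
\end{proof}

Lemma~\ref{caps} will only be used with values of $R$ that depend on $d$ alone. Likewise, from now on $B$ denotes a subset of $E$ whose diameter is bounded in terms of $d$. Each $p_i$ varies by a bounded factor on such a set.

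\begin{lemma}\label{short}
Let $a,b>0$ and $q_B\ge4a$. The set of $t\in B$ for which some $m\in\Z^d\setminus\{0\}$ satisfies $\|v'\|\le a$ and $|\bar v|\le b$, where $v=v(m,t)$, has measure $O(a^{d-1}b/N)$.
\end{lemma}

\begin{proof}
For such $m$ and $t$, some $|v_i|$ is at least $4a$, so $|\bar v|\ge3a$. Changing the sign of $m$ if necessary, we may assume that $\bar v>0$. Then $|v_i/\bar v-1|\le a/\bar v\le\frac13$ for every $i$.

Consider the pairs $(m,t)$ with $V/2<\bar v\le V$. They satisfy $1\le m_i\le2V/p_i(t)$, so $O(V^d/N)$ vectors $m$ occur. For each of them, $t$ lies within distance $O(a/V)$ of the projection of $(-\log m_i)_{i\le d}$ to $E$, because $\log v_i=\log m_i+t_i+\frac1d\log N$. These pairs therefore contribute measure $O(a^{d-1}V/N)$. Now sum over $V=b,b/2,b/4,\dots$.
\end{proof}

\section{Proof of the upper bounds}\label{upper}

Every face of $P_N$ is the set of minimizers of a nonzero linear form with nonnegative coefficients. If one of the coefficients vanishes, then the face is cut out of $P_N$ by the equations $x_i=1$, with $i$ running over the support of the form. There are fewer than $2^d$ such faces. Every other face $F$ is bounded and is the set of minimizers of some $\ell_t$. We then call $t$ a \emph{normal} of $F$.

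Let $\rho(t)$ be the least $r$ for which $C(t,r)$ is full with respect to $\Z^d$. If $t$ is a normal of $F$, then
\begin{equation}\label{incap}
F\subset C(t,\rho(t)).
\end{equation}
Write $\lceil x\rceil$ for coordinatewise rounding up and $e_1,\dots,e_d$ for the standard basis. If $q(t)\ge1$, then $\lceil p(t)\rceil$ and the points $\lceil p(t)\rceil+e_i$ lie in $H_N$ and satisfy $\ell_t\le3d$. Hence
\begin{equation}\label{rhobd}
\rho(t)\le\sqrt{2d}\quad\text{whenever }q(t)\ge1.
\end{equation}
We first deal with the normals to which (\ref{rhobd}) does not apply.

\begin{lemma}\label{far}
If $F$ has a normal $t$ with $q(t)<1$, then some coordinate is at most $d$ throughout $F$. There are $O\big(\delta^{1-d}(\log N)^{d-2}\big)$ such faces.
\end{lemma}

\begin{proof}
Put $p=p(t)$ and let $x$ be a vertex of $F$. From $\ell_t(x)\le\ell_t(\lceil p\rceil)$ we get $\sum(x_i-1)/p_i<d$. Thus $x_i\le d$ if $p_i<1$.

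Suppose that $x_i\ge2$; at least one such index exists. Then $x-e_i\notin H_N$, which gives $N\le x_1\cdots x_d<2N$. For $j\ne i$, we stay in $H_N$ if we replace $x_i$ by $\lceil x_i/2\rceil$ and $x_j$ by $2x_j$. Since $\lfloor x_i/2\rfloor\ge x_i/3$, minimality gives $x_i/p_i\le3x_j/p_j$.

Now let $y$ be another vertex of $F$, and suppose that $y_i>x_i$ for some $i$. Then $y_j<x_j$ for some $j$. Both $y_i$ and $x_j$ are at least $2$, so
$$y_i/p_i\le3y_j/p_j<3x_j/p_j\le9x_i/p_i.$$
Hence $y\le9x$ coordinatewise.

Choose a vertex $x$ of each face in question, and classify the faces by the integers $n_i=\lfloor\log_2x_i\rfloor$. One $n_i$ is bounded and $\sum n_i=\log_2N+O(1)$, so there are $O((\log N)^{d-2})$ classes. The faces of one class are faces of the integer hull of $H_N\cap\prod[1,18\cdot2^{n_i}]$. This hull contains $x$ and all $x+e_i$, and its volume is $O(N)$. Theorem~\ref{ABL} completes the proof.
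\end{proof}

For $r>0$ put $B_r=\{t\in B:\rho(t)>r\}$.

\begin{lemma}\label{cover}
There is a constant $c_0$ such that, if $q_B\ge1$ and $r\ge c_0/q_B$, then $B_r$ can be covered by $O\big(r^{1-d}(\delta/r)^{d+1}\big)$ balls of radius $r$.
\end{lemma}

\begin{proof}
By (\ref{rhobd}) we may assume that $r\le\sqrt{2d}$. Let $c$ be the constant of Lemma~\ref{caps}(ii). If $t\in B_r$ and $\|s-t\|\le r/c$, then $C(s,r/c)\subset C(t,r)$, so $C(s,r/c)$ is not full. By the remark after Theorem~\ref{flat} and by Lemma~\ref{caps}(iv), there is $m\in\Z^d\setminus\{0\}$ such that $v=v(m,s)$ satisfies $\|v'\|\ll1/r$ and $|\bar v|\ll1/r^2$.

If $c_0$ is large enough, Lemma~\ref{short} applies to the $(r/c)$-neighbourhood of $B$. It shows that the $(r/c)$-neighbourhood of $B_r$ has measure $\ll r^{-d-1}/N\approx(\delta/r)^{d+1}$. The points of a maximal $r$-separated subset of $B_r$ are therefore the centres of a covering of the required size.
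\end{proof}

\begin{lemma}\label{faces}
Let $q_B\ge1$ and $r_0=\max(\delta,c_0/q_B)$.
\begin{itemize}
\item[(i)] For $r\ge r_0$, there are $O\big(\delta^{1-d}(\delta/r)^{d+1}\big)$ faces with a normal in $B_r$.
\item[(ii)] There are $O\big(\delta^{1-d}\min(1,\delta q_B)^{2/d}\big)$ faces with a normal in $B$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a ball of radius $r\ll1$, and consider the faces that have a normal $t\in B$ in this ball with $\rho(t)\le2r$. Let $t_0$ be one of these normals. By (\ref{incap}) and Lemma~\ref{caps}(ii), all these faces lie in a single full cap $C(t_0,O(r))$, so they are faces of its integer hull. By Theorem~\ref{ABL} and Lemma~\ref{caps}(iii), there are $O((r/\delta)^{d-1})$ of them.

Combined with Lemma~\ref{cover}, this shows that for $r\ge r_0$ there are $O(\delta^{1-d}(\delta/r)^{d+1})$ faces with a normal in $B_r\setminus B_{2r}$. Summing over $r,2r,4r,\dots$ proves (i).

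For (ii), note that $\delta/r_0\approx\min(1,\delta q_B)$. The normals in $B_{r_0}$ are taken care of by (i). Cover the rest of $B$ by $O(r_0^{1-d})$ balls of radius $r_0$. If $r_0=\delta$, each ball contributes $O(1)$ faces, which suffices. If $r_0=c_0/q_B$, then some $p_i(t_0)$ is $O(1/r_0)$. By Lemma~\ref{caps}(i), the cap $C(t_0,O(r_0))$ then has width $O(1)$ in direction $e_i$. Using Lemma~\ref{thin} in place of Theorem~\ref{ABL}, we obtain in total
$$\ll r_0^{1-d}(r_0/\delta)^{(d+1)(d-2)/d}=\delta^{1-d}(\delta/r_0)^{2/d}$$
faces.
\end{proof}

\section{Equidistribution of the local grids}

For $t\in E$ define an affine map $A_t:\R^d\to E\times\R$ by
$$A_tx=\Big(\delta^{-1}\xi',\ \delta^{-2}\sum_i\xi_i\Big),\qquad\text{where }\ \xi_i=\frac{x_i}{p_i(t)}-1.$$
It multiplies volumes by $\sqrt d/(N\delta^{d+1})=1$, so $\Lambda_t=A_t\Z^d$ is a grid. If $A_tx=(w,z)$, then $\xi_i=\delta w_i+\delta^2z/d$. Consequently the set $A_tH_N$, the function $s(A_t^{-1}(w,z))-t$ and the maps $A_{t+\delta a}A_t^{-1}$ do not depend on $t$.

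By Taylor's formula, as $N\to\infty$,
\begin{equation}\label{limits}
\delta^{-2}\log\frac{x_1\cdots x_d}N\to z-\frac{\|w\|^2}2,\qquad \frac{s(x)-t}\delta\to w,
\end{equation}
uniformly for $(w,z)=A_tx$ in bounded sets. Replacing $t$ by $t+\delta a$ multiplies $1+\xi_i$ by $e^{-\delta a_i}$, and the same expansion gives
\begin{equation}\label{shift}
A_{t+\delta a}A_t^{-1}\to u_a\quad\text{for every }a\in E.
\end{equation}

The lattices $\Lambda_t^0$ run through a translate of a divergent diagonal orbit. Limits of such translates in $X_0$ were studied by Oh and Shah \cite{OS14} and by Shapira and Zheng \cite{SZ19}. We need a statement in $X$ for pieces of unit size, and we prove it directly.

\begin{lemma}\label{equi}
Let $N$ and $Q$ be as in Theorem~\ref{local}, and let $t$ be uniformly distributed in $Q$. Then the distribution of $\Lambda_t$ converges weakly to $\mu$.
\end{lemma}

\begin{proof}
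For $\eta>0$ let $Y_\eta\subset X_0$ consist of the lattices whose dual has no nonzero vector shorter than $\eta$. This set is compact by Mahler's criterion. The dual of $h_T\Lambda_t^0$ consists of the vectors
$$\big(T^{-1/d}\delta v',\ T^{1-1/d}\delta^2\bar v\big),\qquad v=v(m,t),\quad m\in\Z^d.$$
Fix $T$ and $\eta$, and put $a=\eta T^{1/d}/\delta$ and $b=\eta T^{1/d-1}/\delta^2$. Since $\delta q_Q\to\infty$, Lemma~\ref{short} applies for large $N$ and gives
\begin{equation}\label{tight}
|\{t\in Q:h_T\Lambda^0_t\notin Y_\eta\}|\ll\eta^d,
\end{equation}
with a constant independent of $T$. The map $\Lambda\mapsto\Lambda^0$ is proper, so the case $T=1$ shows that the distributions of $\Lambda_t$ are tight. Let $\nu$ be a subsequential limit, and let $\nu_0$ be its image in $X_0$. We have to show that $\nu=\mu$.

For a fixed vector $a\in E$, the cubes $Q$ and $Q+\delta a$ differ by a set of measure $o(1)$. Hence $\nu$ is $U$-invariant, by (\ref{shift}). So for a continuous function $f$ on $X_0$ with compact support,
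$$\int f\,d\nu_0=\int\frac1\kappa\int_{\|a\|<1}f\big(h_T^{-1}u^0_a\,h_TL\big)\,da\,d\nu_0(L).$$
The complement of $Y_\eta$ is open, so (\ref{tight}) implies that $h_TL\in Y_\eta$ outside a set of $\nu_0$-measure $O(\eta^d)$. Let $T\to\infty$, using Theorem~\ref{horo}, and then let $\eta\to0$. We obtain $\nu_0=\mu_0$.

Since $\mu_0$ is ergodic, almost every ergodic component $\nu'$ of $\nu$ also projects to $\mu_0$. Let $S$ be the group that Theorem~\ref{ratner} attaches to such a component, and let $\mathfrak s$ be its Lie algebra. The image of $S$ in $SL_d(\R)$ has an orbit of full measure in $X_0$, so it is the whole of $SL_d(\R)$. Therefore $\mathfrak s\cap\R^d$ is an $SL_d(\R)$-invariant subspace, and it equals $\{0\}$ or $\R^d$.

In the first case $\mathfrak s$ is the graph of a cocycle $\mathfrak{sl}_d(\R)\to\R^d$. By Whitehead's lemma this cocycle is a coboundary, which means that $S$ fixes a point of $E\times\R$. This is impossible, because $u_a\in S$ has no fixed point when $a\ne0$. Thus $S=G$ and $\nu'=\mu$. It follows that $\nu=\mu$.
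\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{local}}

We begin with the hull $\Pi_\Lambda$ of an arbitrary grid. It projects onto all of $E$, so its faces are the sets where the forms $\langle a,w\rangle-z$, $a\in E$, attain their maxima. They are polytopes of finite size. The function
$$g(a)=\max\{\langle a,w\rangle-z:(w,z)\in\Pi\cap\Lambda\}$$
is locally the maximum of finitely many affine functions, and it tends to infinity with $\|a\|$. Let $a$ be an extreme point of the set where $g$ is minimal. The projection to $E$ of the corresponding face contains $0$. It is not contained in a hyperplane of $E$, since otherwise $g$ would be constant near $a$ along the perpendicular direction.

Thus $\Pi_\Lambda$ has a facet that meets the $z$-axis, necessarily at height $\psi(\Lambda)$. Small perturbations of $a$ expose the faces of this facet, so faces of all dimensions $0,\dots,d-1$ exist. The group $U$ preserves $\Pi$ and $\mu$, and it acts on $w$ by translations. If $\alpha_{d,k}$ were zero, a random grid would almost surely have no $k$-face at all. Hence $\alpha_{d,k}>0$.

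Fix $k$ and a large number $V$. Let $\phi_V(\Lambda)$ be the number of $k$-faces of $\Pi_\Lambda$ of size less than $V$ whose centre satisfies $\|w\|<1$. This number is finite, because the caps of $\Pi$ of volume less than $V$ that meet the cylinder $\|w\|<1$ lie in a bounded set. By monotone convergence,
\begin{equation}\label{mono}
\int\phi_V\,d\mu\to\kappa\,\alpha_{d,k},\quad\text{as }V\to\infty.
\end{equation}

Let $\Phi_V(t)$ be the number of bounded $k$-faces $F$ of $P_N$ of size less than $V$ with $\|s(F)-t\|<\delta$. For given $N$ it depends only on $\Lambda_t$. A face counted here lies in a full cap $C(t_1,r)$ of volume less than $V$, where $t_1$ is one of its normals. For large $N$, Lemma~\ref{caps} gives first $r\ll_V\delta$, then $\|t_1-t\|\ll_V\delta$, and finally
\begin{equation}\label{window}
C(t_1,r)\subset C(t,O_V(\delta)).
\end{equation}
By Theorem~\ref{ABL}, it follows that $\Phi_V(t)\ll_V1$. Note also that $A_t$ maps the right side of (\ref{window}) into a bounded set which does not depend on $N$ or $t$.

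Call a grid $\Lambda$ \emph{generic} if it has no point on $\partial\Pi$, no average of finitely many of its points satisfies $\|w\|=1$, and the $z$-axis misses every affine subspace of dimension at most $d-2$ spanned by its points. Almost every translate of any lattice is generic.

\begin{lemma}\label{stable}
Let $N_j\to\infty$ and $t_j\in E$. Suppose that the grids $\Lambda_{t_j}$, formed with $N=N_j$, converge to a generic grid $\Lambda$. Then
$$\phi_V(\Lambda)\le\Phi_V(t_j)\le\phi_{2V}(\Lambda)$$
for all large $j$. Moreover, the height of the lowest point of $A_{t_j}P_{N_j}$ on the $z$-axis tends to $\psi(\Lambda)$.
\end{lemma}

\begin{proof}
Write $\Lambda_{t_j}=g_j\Lambda$, where $g_j\in G$ tends to the identity, and put $K_j=g_j^{-1}A_{t_j}H_{N_j}$. The map $g_j^{-1}A_{t_j}$ identifies the faces of $P_{N_j}$ with those of $(K_j)_\Lambda$ and preserves their sizes. By (\ref{limits}), every compact subset of the interior of $\Pi$ eventually lies in $K_j$, and every compact set disjoint from $\Pi$ eventually misses $K_j$. We use three facts.
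\begin{itemize}
\item[(a)] Within any fixed bounded set, $K_j$ and $\Pi$ eventually contain the same points of $\Lambda$.
\item[(b)] Suppose that half-spaces $D_j$ converge to $D$, and that $\Pi\cap D$ is a cap with interior points. Then $K_j\cap D_j$ and $\Pi\cap D_j$ eventually lie in a fixed ball, and their volumes tend to $\vol(\Pi\cap D)$. Indeed, these convex sets eventually contain a given interior point of $\Pi\cap D$ and miss the boundary of a given open ball containing $\Pi\cap D$.
\item[(c)] For a fixed polytope with vertices in $\Lambda$ and centre $(w,z)$, the condition on $s(F)$ in the definition of $\Phi_V(t_j)$ is eventually equivalent to $\|w\|<1$. This follows from (\ref{limits}) and genericity.
\end{itemize}

Let $F$ be any face of $\Pi_\Lambda$. Suppose that $D$ exposes it and that $D'\supset D$ cuts off a full cap. By (a) and (b), for large $j$ the caps $K_j\cap D'$ and $\Pi\cap D'$ contain the same points of $\Lambda$. So $D$ exposes $F$ as a face of $(K_j)_\Lambda$ too. The volumes of these caps converge, and (c) now gives the left inequality. Next take for $F$ a facet that meets the $z$-axis. By genericity the axis crosses its relative interior, and hence also crosses the facet $g_jF$ of $A_{t_j}P_{N_j}$ for large $j$. This proves the last assertion.

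Suppose that the right inequality fails infinitely often. Along a subsequence there are then faces $F_j$ of $(K_j)_\Lambda$ that are counted by $\Phi_V(t_j)$ but not by $\phi_{2V}(\Lambda)$. Let $D_j$ expose $F_j$, and let $D_j'\supset D_j$ cut off a full cap of $K_j$ of volume less than $V$. By (\ref{window}) these caps lie in a fixed bounded set. Passing to a further subsequence, we may assume that $F_j=F$ and $\Lambda\cap K_j\cap D_j'$ do not depend on $j$, and that $D'_j\to D'$.

The convex set $\Pi\cap D'$ has interior points, and its volume is at most $V$ by Fatou's lemma. It is therefore bounded. By (a) and (b), for large $j$ the cap $\Pi\cap D_j'$ has volume less than $2V$ and contains the same points of $\Lambda$ as $K_j\cap D'_j$. Thus $D_j$ exposes $F$ as a face of $\Pi_\Lambda$ of size less than $2V$. By (c), $F$ is counted by $\phi_{2V}(\Lambda)$, a contradiction.
\end{proof}

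\begin{proof}[Proof of Theorem~\ref{local}]
Let $Z$ be the number of bounded $k$-faces with $s(F)\in Q$, and let $Z_V$ be the number of those whose size is less than $V$. For large $N$, all coordinates of the centre of such a face exceed $d$. By Lemma~\ref{far}, its normals satisfy $q(t)\ge1$. By (\ref{incap}), (\ref{rhobd}) and Lemma~\ref{caps}(i), they lie in a neighbourhood $B$ of $Q$ of bounded diameter.

If the size of the face is at least $V$, then each of its normals has $\rho(t)\gg V^{1/(d+1)}\delta$. Since $\delta q_B\to\infty$, Lemma~\ref{faces} gives
\begin{equation}\label{trunc}
\delta^{d-1}Z\ll1,\qquad 0\le\delta^{d-1}(Z-Z_V)\ll1/V
\end{equation}
for large $N$.

As $\Phi_V$ is bounded, only $O_V(\delta^{2-d})$ faces of size less than $V$ have $s(F)$ within distance $\delta$ of $\partial Q$. Hence
$$\int_Q\Phi_V(t)\,dt=\kappa\,\delta^{d-1}Z_V+O_V(\delta).$$
By Skorokhod's representation theorem, the convergence in Lemma~\ref{equi} can be realized almost surely, and the limit is almost surely generic. Lemma~\ref{stable}, the boundedness of $\Phi_V$ and Fatou's lemma then yield
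$$\int\phi_V\,d\mu\le\liminf\kappa\,\delta^{d-1}Z_V\le\limsup\kappa\,\delta^{d-1}Z_V\le\int\phi_{2V}\,d\mu.$$
Let $V\to\infty$. By (\ref{mono}) and (\ref{trunc}), $\alpha_{d,k}$ is finite and $\delta^{d-1}Z\to\alpha_{d,k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $1\le y<N^{1/d}$, the set $\{t\in E:q(t)\ge y\}$ is a regular simplex of measure
$$\frac{\sqrt d}{(d-1)!}\,\big(\log(N/y^d)\big)^{d-1}.$$
Tile $E$ by half-open unit cubes, and call a cube $Q$ \emph{inner} if $\delta q_Q\ge\log N$. Taking $y=\delta^{-1}\log N$, we see that the number $n_N$ of inner cubes satisfies
\begin{equation}\label{inner}
\delta^{1-d}n_N\sim\delta^{1-d}\frac{\sqrt d}{(d-1)!}\Big(\frac{\log N}{d+1}\Big)^{d-1}=\gamma_d\,N^{\frac{d-1}{d+1}}(\log N)^{d-1}.
\end{equation}
Theorem~\ref{local} holds for every sequence of inner cubes, and therefore it holds uniformly over them. So the number of bounded $k$-faces with $s(F)$ in an inner cube is $(\alpha_{d,k}+o(1))\delta^{1-d}n_N$.

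Every other bounded face is either counted in Lemma~\ref{far}, or has a normal $t$ with $q(t)\ge1$. In the second case $\|t-s(F)\|\ll1$, so $q(t)\ll\delta^{-1}\log N$. Each shell $\{2^j\le q<2^{j+1}\}$ with $j\ge0$ splits into $O((\log N)^{d-2})$ sets of diameter at most one. By Lemma~\ref{faces}(ii), the number of faces in the second case is
$$\ll\delta^{1-d}(\log N)^{d-2}\sum_{1\le2^j\ll\delta^{-1}\log N}\min(1,2^j\delta)^{2/d}
\ll\delta^{1-d}(\log N)^{d-2}\log\log N.$$
These faces, those of Lemma~\ref{far} and the unbounded ones are all negligible in comparison with (\ref{inner}).
\end{proof}

\section{Proof of Theorem~\ref{volume}}\label{volsec}

Let $\omega(s)$ be the least $\lambda$ with $\lambda p(s)\in P_N$, and put $\Psi(s)=\delta^{-2}(\omega(s)^d-1)$. By (\ref{element}), for every unit cube $Q$,
\begin{equation}\label{volcube}
\vol\{x\in H_N\setminus P_N:s(x)\in Q\}=\delta^{1-d}\int_Q\Psi(s)\,ds.
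\end{equation}
We have $A_s(\lambda p(s))=(0,d(\lambda-1)/\delta^2)$. In the situation of Lemma~\ref{stable}, it follows that $\Psi(t_j)\to\psi(\Lambda)$.

Suppose that $\delta q_Q\gg1$ and that $N$ is large. For $s\in Q$, the point $\omega(s)p(s)$ of $\partial P_N$ has all coordinates greater than $d$. It therefore lies on a bounded face, and any normal $t$ of this face has $q(t)\ge1$. By (\ref{incap}), (\ref{rhobd}) and Lemma~\ref{caps}(i),
$$\|s-t\|\ll\rho(t)\ll1,\qquad\Psi(s)\ll(\rho(t)/\delta)^2.$$
Let $B$ be a neighbourhood of $Q$ of bounded diameter that contains all these normals. There is a constant $c_1>0$ such that, if $\Psi(s)>y$, then $s$ lies within distance $O(r)$ of $B_r$ for one of the values $r=2^jc_1\delta\sqrt y$, $j\ge0$. Once $y$ exceeds a constant, Lemma~\ref{cover} applies to all these values. Summing over $j$, we get
\begin{equation}\label{tail}
|\{s\in Q:\Psi(s)>y\}|\ll y^{-(d+1)/2}.
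\end{equation}

Since $(d+1)/2>1$, the functions $\Psi$ are uniformly integrable on these cubes, and (\ref{volcube}) is $O(\delta^{1-d})$. If in addition $\delta q_Q\to\infty$, then Lemmas~\ref{equi} and~\ref{stable} give
$$\int_Q\Psi(s)\,ds\to\int\psi\,d\mu=\beta_d<\infty.$$
Also $\beta_d>0$, because $\psi$ is positive on generic grids.

It remains to sum over the cubes. If $s(x)$ lies in an inner cube, then $\min_ix_i\ge N^{1/(d+1)}$ for large $N$. Conversely, let $x=\lambda p(s)\in H_N\setminus P_N$ satisfy $\min_ix_i\ge N^{1/(d+1)}$. Then $\lambda<2$, since otherwise $\lceil x/2\rceil$ would be an integer point of $H_N$ lying coordinatewise below $x$. Hence $q(s)\ge\frac12N^{1/(d+1)}$. Only $O((\log N)^{d-2}\log\log N)$ cubes meet this range without being inner, and each of them contributes $O(\delta^{1-d})$. The theorem now follows from (\ref{inner}). \qed

\section{Proof of Theorem~\ref{plane}}

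Let $d=2$ and identify $E$ with $\R$. Here $f_0(P_N)=f_1(P_N)-1$ and $\gamma_2=2^{1/3}/3$. The set $(H_N\setminus P_N)\cap[1,N^{2/3}]^2$ is contained in the set of Theorem~\ref{volume}. For large $N$ it contains the part of $H_N\setminus P_N$ over the inner cubes, because $\lambda<2$ there. By Section~\ref{volsec} the two sets have asymptotically equal areas. So the two limits in Theorem~\ref{plane} are $\gamma_2\alpha_{2,1}$ and $\gamma_2\beta_2$.

The map $u_a$ subtracts $a$ both from abscissae and from slopes, and it preserves $\mu$. By this stationarity, $\alpha_{2,1}$ is the expected number of edges of $\Pi_\Lambda$ with slope in $[0,1]$. Similarly, $\beta_2$ is the expected area of the part of $\Pi$ lying vertically below these edges.

We classify the edges by their primitive vector $\mathbf v=(b,b\theta)\in\Lambda^0$, where $b>0$ and $0\le\theta\le1$. Siegel's formula \cite{Si45}, in unfolded form, says that for measurable $f\ge0$,
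$$\int_{X_0}\sum_{\mathbf v}f(L,\mathbf v)\,d\mu_0(L)
=\frac6{\pi^2}\int_0^\infty\!\!\int_0^1\!\!\int_0^1f(L_{\mathbf v,\eta},\mathbf v)\,d\eta\,d\theta\ b\,db.$$
The sum is over the primitive vectors of $L$ of the above form, and $L_{\mathbf v,\eta}$ is generated by $\mathbf v$ and $(0,1/b)+\eta\mathbf v$.

Translate $L_{\mathbf v,\eta}$ uniformly at random, and consider the grid lines parallel to $\mathbf v$. Their heights $\tau$ above the tangent to $\Pi$ of slope $\theta$ form a uniformly shifted progression with difference $1/b$. Because $\eta$ is uniform, the positions of the grid points on two consecutive lines are independent and uniform modulo $\mathbf v$.

A grid line carries an edge exactly when it has at least two points of $\Lambda\cap\Pi$ and the next line below has none. To see that this is sufficient, let $x$ and $x+\mathbf v$ be two such points, and suppose that some point of $\Lambda\cap\Pi$ lies below the line. Divide the triangle spanned by the three points into grid triangles of area $\frac12$. The one containing $[x,x+\mathbf v]$ has its third vertex in $\Pi$ on the next line, a contradiction.

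The chord at height $\tau>0$ is $l=\sqrt{8\tau}/b$ times as long as $\mathbf v$. The probabilities that it contains at least two grid points, and that the next line contains none in $\Pi$, are respectively
$$\int_1^2\I(v<l)\,dv\qquad\text{and}\qquad\int_0^1\I(l^2-8/b^3<u^2)\,du.$$
For fixed $u<v$, the two inequalities say that $b^2v^2/8<\tau<b^2u^2/8+1/b$. The expected number of lines in this range is
$$e(b,u,v)=\max\big(0,\ 1-b^3(v^2-u^2)/8\big).$$
Since $\int_0^\infty e(b,u,v)\,b\,db=\frac65(v^2-u^2)^{-2/3}$, we obtain
$$\alpha_{2,1}=\frac{36}{5\pi^2}\int_0^1\!\!\int_1^2\frac{dv\,du}{(v^2-u^2)^{2/3}}.$$

For the area, let $l\ge1$ and consider the point of the chord at horizontal distance $by$ from its left end. It lies at height $\frac12b^2y(l-y)$ above $\partial\Pi$. It lies between two grid points of the chord with probability $1-\max(0,1-y)-\max(0,1-l+y)$. Integrating over $0\le y\le l$, we find that the mean area below the segment spanned by the grid points of the chord is
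$$\frac{b^3(l^3-2l+1)}{12}=b^3\int_1^\infty\frac{3v^2-2}{12}\,\I(v<l)\,dv.$$
Since $\int_0^\infty e(b,u,v)\,b^4\,db=\frac{12}5(v^2-u^2)^{-5/3}$, we obtain
$$\beta_2=\frac6{5\pi^2}\int_0^1\!\!\int_1^\infty\frac{(3v^2-2)\,dv\,du}{(v^2-u^2)^{5/3}}.$$
Multiplication by $\gamma_2$ gives the two formulae. \qed

\medskip

The decimal values in Theorem~\ref{plane} come from expanding the integrands in powers of $u/v$. As a check, $2\pi\alpha_{2,1}=3.453\ldots$ agrees with the constant that Balog and Deshouillers \cite{BD99} found for the disc.

\begin{thebibliography}{99}
\small

\bibitem{ABCS} D. Alc\'antara, M. Blanco, F. Criado, F. Santos, On the convex hull of integer points above the hyperbola, preprint (2025).

\bibitem{An63} G. E. Andrews, A lower bound for the volume of strictly convex bodies with many boundary lattice points, Trans. Amer. Math. Soc. 106 (1963), 270--279.

\bibitem{BB91} A. Balog, I. B\'ar\'any, On the convex hull of the integer points in a disc, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. 6 (1991), 39--44.

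\bibitem{BB26} A. Balog, I. B\'ar\'any, The integer hull of the set $\{(x,y)\in\R^2:xy\ge N\}$, arXiv:2602.06897 (2026).

\bibitem{BD99} A. Balog, J.-M. Deshouillers, On some convex lattice polytopes, in: Number Theory in Progress, Vol. 2, de Gruyter, 1999, 591--606.

\bibitem{BL88} I. B\'ar\'any, D. G. Larman, Convex bodies, economic cap coverings, random polytopes, Mathematika 35 (1988), 274--291.

\bibitem{BL98} I. B\'ar\'any, D. G. Larman, The convex hull of the integer points in a large ball, Math. Ann. 312 (1998), 167--181.

\bibitem{BM05} I. B\'ar\'any, J. Matou\v sek, The randomized integer convex hull, Discrete Comput. Geom. 33 (2005), 3--25.

\bibitem{CSY13} P. Calka, T. Schreiber, J. E. Yukich, Brownian limits, local limits and variance asymptotics for convex hulls in the ball, Ann. Probab. 41 (2013), 50--108.

\bibitem{EM04} N. D. Elkies, C. T. McMullen, Gaps in $\sqrt n$ mod $1$ and ergodic theory, Duke Math. J. 123 (2004), 95--139.

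\bibitem{KL88} R. Kannan, L. Lov\'asz, Covering minima and lattice-point-free convex bodies, Ann. of Math. 128 (1988), 577--602.

\bibitem{KM96} D. Y. Kleinbock, G. A. Margulis, Bounded orbits of nonquasiunipotent flows on homogeneous spaces, Amer. Math. Soc. Transl. Ser. 2, 171 (1996), 141--172.

\bibitem{MS10} J. Marklof, A. Str\"ombergsson, The distribution of free path lengths in the periodic Lorentz gas and related lattice point problems, Ann. of Math. 172 (2010), 1949--2033.

\bibitem{OS14} H. Oh, N. A. Shah, Limits of translates of divergent geodesics and integral points on one-sheeted hyperboloids, Israel J. Math. 199 (2014), 915--931.

\bibitem{Ra91} M. Ratner, On Raghunathan's measure conjecture, Ann. of Math. 134 (1991), 545--607.

\bibitem{SZ19} U. Shapira, C. Zheng, Limiting distributions of translates of divergent diagonal orbits, Compos. Math. 155 (2019), 1747--1793.

\bibitem{Si45} C. L. Siegel, A mean value theorem in geometry of numbers, Ann. of Math. 46 (1945), 340--347.

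\end{thebibliography}

\end{document}
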